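# Matrix shuffle algebras and the Miki automorphism for quantum toroidal superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the quantum loop algebra of an arbitrary quiver has a second shuffle realization: its top half is the quantum shuffle (Nichols) algebra of a single module over the slope 0 subalgebra. For the affine diagram of a basic Lie superalgebra not of type A, we prove that this module is a loop module. We use this to construct the Miki automorphism and an action of the braid group $B_3$ on quantum toroidal $\mathfrak{osp}(M|2N)$, $D(2,1;\alpha)$, $F(4)$ and $G(3)$, and to identify these algebras with double matrix shuffle algebras.

## 1. Introduction

Quantum toroidal algebras deform Lie algebras of double loops, but their definition treats the two loops differently. For $\mathfrak{gl}_n$, two theorems restore the symmetry. The first is Miki's automorphism [Mi], which exchanges the horizontal and vertical quantum affine subalgebras. The second is Neguț's matrix shuffle realization [N1]. It describes the top half of the algebra, which is transversal to the usual shuffle algebra of [FO, E], in terms of the $R$-matrix of the horizontal subalgebra.

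Miki's automorphism was extended to all simple Lie algebras by Laurie [L] and to $\mathfrak{gl}_{m|n}$ by Bezerra and Mukhin [BM], in both cases through braid group actions. Garbali and Neguț [GN] conjectured the matrix shuffle realization for $\mathfrak{gl}_{n|m}$ and applied it to lattice partition functions. They also pointed to its analogues outside type A, super or not, as a difficult open problem. The usual shuffle realization in orthosymplectic types was recently obtained in [NT]. To our knowledge, neither theorem was known for a Lie superalgebra with nonzero odd part outside type A.

In this paper we prove both theorems for all basic Lie superalgebras of rank at least 2 that are not of type A, and for every choice of their simple roots. The approach outlined in [GN] requires all slope subalgebras and the relations between them. Ours uses only the slope 0 subalgebra and one module over it.

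### 1.1. A second shuffle realization for all quantum loop algebras

Let $U$ be the double shuffle algebra of Section 2, with central charge $C$. Up to a bicharacter twist, this class includes the quantum affinizations of Kac–Moody algebras and the doubles of localized preprojective $K$-theoretic Hall algebras. Let $H\subset U$ be the slope 0 subalgebra, and let $\mathcal A^+$ and $\mathcal A^-$ be the top and bottom halves defined in Section 3.1. Write $W^\pm\subset\mathcal A^\pm$ for the parts of loop degree $\pm1$.

**Theorem 1.** *Multiplication gives an isomorphism $U\cong\mathcal A^-\otimes H\otimes\mathcal A^+$. The spaces $W^\pm$ are dual $H$-modules, and $\mathcal A^\pm$ is the Nichols algebra of $W^\pm$ for the braiding given by the universal $R$-matrix of $H$. The relations between the three factors are (3.2) and (3.3).*

Thus $U$ is a double bosonization in the sense of Majid [Ma]. For $C=1$, the decomposition into top and bottom halves is due to Neguț [N3]. What is new is that these halves are generated in degree $\pm1$, and that the $R$-matrix determines all their relations.

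### 1.2. The Miki automorphism

Let $\mathfrak g$ be a simple Lie algebra or a basic Lie superalgebra, of rank at least 2 and not of type A. Choose any simple roots $\{\alpha_i\}_{i\in I}$, with highest root $\theta$. Put $\alpha_0=\delta-\theta$ and $J=I\sqcup\{0\}$. Let $U$ be the corresponding quantum toroidal algebra in its reduced, or shuffle, form (Section 4.1).

The horizontal subalgebra $U^h$ is generated by $e_{j,0},f_{j,0},K_{\pm\alpha_j}$ for $j\in J$. The vertical subalgebra $U^v$ is generated by $C^{\pm1}$ and $e_{i,k},f_{i,k},h_{i,r},K_{\pm\alpha_i}$ for $i\in I$.

**Theorem 2.** *There are automorphisms $\sigma$ and $\tau$ of $U$, fixing $U^v$ and $U^h$ pointwise respectively, such that*
$$\sigma\tau\sigma=\tau\sigma\tau.$$
*The automorphism $\psi=\tau\sigma\tau$ satisfies*
$$\psi(U^h)=U^v,\qquad\psi(U^v)=U^h,\qquad\psi(C)=K_\delta,\qquad\psi(K_\delta)=C^{-1}.$$
*Hence $B_3$ acts on $U$, lifting the action of $SL_2(\mathbb Z)$ on the two central charges.*

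The automorphism $\sigma$ simply shifts the modes at the node 0. To construct $\tau$, we show that the $H$-module $W^+$ is periodic under translation of weights by $\delta$. By Theorem 1, the period extends to $U$.

### 1.3. Matrix shuffle algebras beyond type A

Let $\mathbb W$ be a finite-dimensional vector space. Suppose $\check R(x)\in\operatorname{End}(\mathbb W^{\otimes2})(x)$ satisfies the Yang–Baxter equation and $\check R(x)\check R(x^{-1})=1$. Then $\mathfrak S_k$ acts on $\mathbb W^{\otimes k}(z_1,\dots,z_k)$ by the operators $\check R_a(z_a/z_{a+1})s_a$, where $s_a$ swaps $z_a$ and $z_{a+1}$. The invariants form an algebra under
$$A*B=\frac1{k!\,l!}\sum_{\pi\in\mathfrak S_{k+l}}\pi\big(A(z_1,\dots,z_k)\otimes B(z_{k+1},\dots,z_{k+l})\big).$$
The *matrix shuffle algebra* of $\check R$ is the subalgebra generated by $\mathbb W[z_1^{\pm1}]$. In [N1, GN], the role of $\mathbb W$ is played by $\operatorname{End}(V)$.

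**Theorem 3.** *Let $U$ be as in Theorem 2.*

(a) *$W^+=\mathbb W[z^{\pm1}]$ is a loop module over $H$. The nonzero weights of $\mathbb W$ are the roots of $\mathfrak g$, each with multiplicity one. The zero weight space $\mathbb W_0$ has dimension $\operatorname{rk}\mathfrak g$ or $\operatorname{rk}\mathfrak g+1$.*

(b) *There is a unique rational $\check R(x)$ such that $\check R(z_1/z_2)s_1$ commutes with $U^h$ and acts by $-1$ on $\bigwedge^2\mathbb W_0$. It satisfies the Yang–Baxter equation and unitarity.*

(c) *Both $\mathcal A^+$ and $\mathcal A^-$ are isomorphic to the matrix shuffle algebra of $\check R$.*

(d) *$H=\psi(L)$, where $L$ is generated by the quantum affine superalgebra $U^v$ and the elements $h_{0,r}$, $K_{\pm\delta}$.*

Together with Theorem 1, this is the analogue of [GN, Conjecture 1] outside type A. We define matrix shuffle algebras by generators and do not describe them by wheel conditions. For one diagram of each of $D(2,1;\alpha)$, $F(4)$ and $G(3)$, modules quantizing $\mathfrak g\oplus\mathbb C$ and their $R$-matrices were computed explicitly in [DM].

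### 1.4. Overview of the paper

Section 2 recalls quantum loop algebras and slopes. In Section 3 we prove Theorem 1. In Section 4 we determine the module $W^+$ in the toroidal case, and in Section 5 we deduce Theorems 2 and 3. Appendix A proves a duality of shuffle algebras under odd reflections.

## 2. Quantum loop algebras

In this section we recall the constructions of [E, N2, N3], keeping the central charge.

### 2.1. The half algebras

Let $\mathbb K$ be a field of characteristic 0 and $J$ a finite set. Fix rational functions $g_{ij}$, for $i,j\in J$, such that
$$g_{ij}(x)g_{ji}(x^{-1})=1,\qquad g_{ij}(x)=\chi_{ij}\exp\Big(\sum_{r>0}\frac{c_{ij}(r)}{r}x^r\Big),\qquad\chi_{ij}=\chi_{ji}\in\mathbb K^*.\tag{2.1}$$
We assume throughout that the matrix $c(1)$ has no zero row and no zero column.

Let $Q=\bigoplus\mathbb Z\alpha_i$ and $\Gamma=Q\oplus\mathbb Z\mathbf d$. Extend $\chi$ to a bicharacter of $\Gamma$ with $\chi(\mathbf d,-)=1$. For homogeneous $x$, write $\deg x=\operatorname{wt}x+d(x)\mathbf d$, and let $|x|$ be the height of $\operatorname{wt}x$. In subscripts and inside $\chi$, we abbreviate $\deg x$ to $x$.

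Consider the algebra generated by $e_{i,k}$ of degree $\alpha_i+k\mathbf d$ ($k\in\mathbb Z$) and commuting elements $h_{i,r}$ of degree $r\mathbf d$ ($r>0$), with
$$[h_{i,r},e_{j,k}]=\tfrac1rc_{ij}(r)\,e_{j,k+r}.$$
Put $\sum\phi_{i,r}x^r=\exp(\sum h_{i,r}x^r)$. There is a topological coproduct
$$\underline\Delta h_{i,r}=h_{i,r}\otimes1+1\otimes h_{i,r},\qquad\underline\Delta e_{i,k}=e_{i,k}\otimes1+\sum_{r\geq0}\phi_{i,r}\otimes e_{i,k-r},$$
which is multiplicative for $(a\otimes b)(a'\otimes b')=\chi(b,a')\,aa'\otimes bb'$. We write $\underline\Delta x=x_1\otimes x_2$ and omit summation signs. A component is *trivial* if its degree is 0. For fixed $x$, the numbers $d(x_1)$ are bounded below.

Define a second algebra, with generators $e'_{i,k},h'_{i,r}$, using the transposed matrices $c(r)^T$. The two algebras have a bialgebra pairing with
$$\langle e_{i,k},e'_{j,l}\rangle=\delta_{ij}\delta_{kl},\qquad\langle h_{i,r},h'_{j,s}\rangle=\delta_{rs}\,c_{ij}(r)/r.$$
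Let $N$ and $N'$ be their quotients by its radicals. Then $N=\mathcal S\otimes\Lambda$, where $\mathcal S$ is generated by the $e$'s and $\Lambda$ by the $h$'s. Likewise $N'=\mathcal S'\otimes\Lambda'$. If $c(r)$ is degenerate, the central linear combinations of the $h_{i,r}$ have been set to zero.

The algebra $\mathcal S$ is the usual shuffle algebra. Choose homogeneous polynomials $P_{ij}(z,w)$, not divisible by $z$ or $w$, with
$$g_{ji}(z/w)=(-1)^{\delta_{ij}}P_{ji}(w,z)/P_{ij}(z,w).$$
We identify elements of $\mathcal S$ with Laurent polynomials by
$$e_{i_1,k_1}\cdots e_{i_n,k_n}=\operatorname{Alt}\Big[z_1^{k_1}\cdots z_n^{k_n}\prod_{a<b}P_{i_ai_b}(z_a,z_b)\Big].\tag{2.2}$$
Here $z_a$ has colour $i_a$, and Alt antisymmetrizes in each colour separately. This identification is justified by the formula
$$\sum_{k_1,\dots,k_n}\langle x,e'_{i_1,k_1}\cdots e'_{i_n,k_n}\rangle z_1^{k_1}\cdots z_n^{k_n}=\frac{x(z_1,\dots,z_n)}{\prod_{a<b}P_{i_ai_b}(z_a,z_b)},$$
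expanded in $|z_1|\ll\dots\ll|z_n|$.

We will use one consequence of this formula. Let $z$ be a variable of colour $i$ in $x$, and let $\nu$ be the sum of $\deg P_{ij}$ over the colours $j$ of the other variables, counted with multiplicity. Then
$$\begin{aligned}
\text{all exponents of $z$ are }\geq a&\iff\langle x,e'_{i,k}\mathcal S'\rangle=0\text{ for }k<a,\\
\text{all exponents of $z$ are }\leq\nu+b&\iff\langle x,\mathcal S'e'_{i,k}\rangle=0\text{ for }k>b.
\end{aligned}\tag{2.3}$$
Inverting the variables in (2.2) shows that $e_{i,k}\mapsto e'_{i,-k}$ is an anti-isomorphism $\mathcal S\to\mathcal S'$. We call it the *reversal*.

### 2.2. The double

The quantum loop algebra is the Drinfeld double
$$U=N^+\otimes\mathbb K[\Gamma]\otimes N'^-=N'^-\otimes\mathbb K[\Gamma]\otimes N^+.$$
See [BS, Appendix B] and [N3, Section 2] for doubles of such topological bialgebras. We write $x^+$ and $y^-$ for the images of $x\in N$ and $y\in N'$. The basis elements $K_\gamma$ of $\mathbb K[\Gamma]$ satisfy $K_\gamma u=\chi(\gamma,u)uK_\gamma$, where $\deg y^-=-\deg y$. The remaining relation is
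$$\langle x_2,y_1\rangle\,x_1^+K_{x_2}y_2^-=\langle x_1,y_2\rangle\,y_1^-K_{-x_1}x_2^+.\tag{2.4}$$
Both sums are finite. Put $C=K_{\mathbf d}$, $\bar K_x=K_{\operatorname{wt}x}$, $f_{i,k}=(e'_{i,-k})^-$ and $h_{i,-r}=(h'_{i,r})^-$. Abbreviate $e_i=e_{i,0}$ and $f_i=f_{i,0}$. For example, (2.4) gives
$$[f_{j,-l},e_{i,k}]=\delta_{ij}\big(\phi^+_{i,k-l}K_{\alpha_i}C^l-\phi'^-_{i,l-k}K_{-\alpha_i}C^{-k}\big).\tag{2.5}$$
By our assumption on $c(1)$, the algebra $U$ is generated by the $K_\gamma,e_i,f_i,h_{i,\pm1}$.

The Drinfeld coproduct is the algebra homomorphism with $K_\gamma$ group-like and
$$\Delta x^+=x_1^+K_{x_2}\otimes x_2^+,\qquad\Delta y^-=y_2^-\otimes y_1^-K_{-y_2}.$$
Exchanging $+$ with $-$ and $K_\gamma$ with $K_{-\gamma}$ gives an isomorphism $\omega$ from $U$ to the double for the transposed data. It reverses $\Delta$.

### 2.3. Slopes

Define graded subalgebras of $N$ by conditions on the nontrivial components of $\underline\Delta x$:
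$$N_\geq:\ d(x_1)\geq0,\qquad N_>:\ d(x_1)>0,\qquad N_\leq:\ d(x_2)\leq0,\qquad N_<:\ d(x_2)<0.$$
Put $\mathcal B=N_\geq\cap N_\leq$, and use the same notation for $N'$. The next lemma is the slope factorization of [N3]. We include the proof because we will reuse it.

**Lemma 1.** *Multiplication, in either order, gives isomorphisms*
$$N\cong N_\leq\otimes N_>\cong N_<\otimes N_\geq,\qquad N_\geq\cong\mathcal B\otimes N_>,\qquad N_\leq\cong N_<\otimes\mathcal B.$$
*The $N_>$-factors of $x$ have $d\leq\max d(x_2)$. Each of the five subalgebras has finite-dimensional graded pieces and is paired perfectly with its primed counterpart. Moreover, $N_\leq\subset\mathcal S$.*

*Proof.* Let $\epsilon$ be a positive infinitesimal. Put $\ell=d-\epsilon|\cdot|$ for $(F,T)=(N_\leq,N_>)$, and $\ell=d+\epsilon|\cdot|$ for $(F,T)=(N_<,N_\geq)$. Then $T$ is defined by $\ell(x_1)>0$ and $F$ by $\ell(x_2)<0$.

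The *extreme part* of a homogeneous $x$ is the sum of the components $x_1\otimes x_2$ with $\ell(x_2)$ maximal. By coassociativity it lies in $F\otimes T$. For $a\in F$ and $b\in T$, the extreme parts of $ab$ and $ba$ are $a\otimes b$ and $\chi(a,b)\,a\otimes b$. Hence multiplication is injective.

Subtracting from $x$ the product of its extreme part lowers $\max\ell(x_2)$. This maximum is non-negative and can drop only finitely often, so multiplication is surjective. The same procedure gives the degree bound and the factorizations of $N_\geq$ and $N_\leq$.

Comparing extreme parts in both arguments gives $\langle ab,a'b'\rangle=\langle a,a'\rangle\langle b,b'\rangle$. So the restricted pairings are non-degenerate.

An element outside $\mathcal S$ has a nontrivial second component in $\Lambda$, so $N_\leq\subset\mathcal S$. Since $\underline\Delta\mathcal S\subset N\,\widehat\otimes\,\mathcal S$, the factorizations restrict to $\mathcal S$, and $T=(T\cap\mathcal S)\Lambda$. Finite-dimensionality now follows from (2.3). ∎

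Let $X$ be the part of $N_>$ with $d=1$, and $Y$ the part of $N'_<$ with $d=-1$. Then $X_0$ is spanned by the $h_{i,1}$. For a graded algebra $A$, let $A_{[\leq0]}$ be the span of the homogeneous elements of nonzero degree with $d\leq0$. For $\beta>0$, Lemma 1 gives
$$X_\beta\cong(\mathcal S/\mathcal S_{[\leq0]}\mathcal S)_{\beta+\mathbf d},\qquad\dim Y_\beta=\dim X_\beta.\tag{2.6}$$
The second formula follows by applying the reversal to the first.

## 3. The second shuffle realization

In this section we prove Theorem 1.

### 3.1. The triangular decomposition

The components of $\underline\Delta$ with $d(x_1)=0$ make $\mathcal B$ and $\mathcal B'$ into braided bialgebras. Only these components contribute to (2.4) when $x\in\mathcal B$ and $y\in\mathcal B'$. Thus
$$H=\mathcal B^+\,\mathbb K[\Gamma]\,\mathcal B'^-$$
is an ordinary Drinfeld double. We write its coproduct as $a_{(1)}\otimes a_{(2)}$ and its antipode as $S$.

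Let $\mathcal A^+$ be the span of the elements $y^-x^+K_{-x}$ with $y\in N'_<$ and $x\in N_>$. Define $\mathcal A^-$ symmetrically, using $\omega$.

**Proposition 1.** *The spaces $\mathcal A^\pm$ are subalgebras, and $U\cong\mathcal A^-\otimes H\otimes\mathcal A^+$. The algebra $H$ acts on $u\in\mathcal A^+$ and $t\in\mathcal A^-$ by*
$$a\cdot u=a_{(2)}uS^{-1}(a_{(1)}),\qquad a\cdot t=a_{(1)}tS(a_{(2)}).\tag{3.1}$$

*Proof.* Take $x\in N_\geq$ and $y\in N'_\leq$ in (2.4). The left side lies in $N_\geq^+\mathbb K[\Gamma]N'^-_\leq$. On the right side we must have $d(x_1)=d(y_2)=0$, which forces $x_2\in N_\geq$ and $y_1\in N'_\leq$. By induction on $(|x|,d(x))$,
$$\mathcal P:=N_\geq^+\mathbb K[\Gamma]N'^-_\leq=N'^-_\leq\mathbb K[\Gamma]N^+_\geq$$
is a subalgebra. It is non-negatively graded by $d$, with degree 0 part $H$.

By (2.4), $\mathcal S^+$ and $\mathcal S'^-$ commute modulo terms of smaller total height. Together with Lemma 1, this gives $\mathcal P\cong H\otimes\mathcal A^+$.

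Apply $\Delta$ to $\mathcal P$ and project the first factor to degree 0. We obtain an algebra homomorphism $\lambda:\mathcal P\to H\otimes\mathcal P$ extending the coproduct of $H$. It sends $u$ to $1\otimes u$ for $u=y^-$ and $u=x^+K_{-x}$, where $y\in N'_<$ and $x\in N_>$. Therefore
$$\mathcal A^+=\{u\in\mathcal P:\lambda(u)=1\otimes u\}.$$
This is a subalgebra stable under (3.1). The same argument shows that the factors $y^-$ and $x^+K_{-x}$ may be taken in either order. The statements for $\mathcal A^-$ follow by applying $\omega$.

Finally, write $U=N'^-_>N'^-_\leq\mathbb K[\Gamma]N^+_<N^+_\geq$ and move $N_<^+$ past $N'^-_\leq$ modulo smaller height. This gives $U\cong\mathcal A^-\otimes\mathcal P$. ∎

We write $W=W^+$. Its weight spaces are
$$W_\beta=X_\beta^+K_{-\beta-\mathbf d}\quad(\beta\geq0),\qquad W_{-\beta}=Y_\beta^-\quad(\beta>0).$$
In particular, every weight of $W$ is positive, negative or zero. For $w\in W^+$ and $v\in W^-$, formula (3.1) is equivalent to
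$$aw=(a_{(2)}\cdot w)\,a_{(1)},\qquad av=(a_{(1)}\cdot v)\,a_{(2)}.\tag{3.2}$$

### 3.2. The commutation relations

Let $\{b_s\}\subset\mathcal B$ and $\{b^s\}\subset\mathcal B'$ be dual homogeneous bases.

**Proposition 2.** *There is a perfect graded pairing $W^+\otimes W^-\to\mathbb K$ such that $\langle a_{(2)}\cdot w,a_{(1)}\cdot v\rangle=\varepsilon(a)\langle w,v\rangle$ and*
$$[w,v]=\ell^+(w,v)K_{-w}-\ell^-(w,v)K_{-v},\tag{3.3}$$
*where*
$$\ell^+(w,v)=\sum_s\langle b^{s-}\cdot w,v\rangle\,b_s^+,\qquad\ell^-(w,v)=\sum_s\langle w,b_s^+\cdot v\rangle\,b^{s-}.$$

*Proof.* We first show that $[w,v]\in\mathcal B^+K_{-w}+\mathcal B'^-K_{-v}$. The vector $w$ is $x^+K_{-x}$ or $y^-$, with $x\in X$ and $y\in Y$. The vector $v$ is $\bar x^-K_{\bar x}$ or $\bar y^+$, where $\bar x\in N'_>$ has $d=1$ and $\bar y\in N_<$ has $d=-1$. The slope conditions reduce (2.4) to
$$[x^+,\bar x^-]=\langle x_1,\bar x\rangle K_{-\bar x}x_2^+-\langle x,\bar x_1\rangle K_x\bar x_2^-,$$
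$$[y^-,\bar y^+]=\langle\bar y_2,y\rangle\,\bar y_1^+K_y-\langle\bar y,y_2\rangle\,y_1^-K_{-\bar y}.$$
All unpaired components here lie in $\mathcal B$ or $\mathcal B'$, which settles two cases.

The only component of $\underline\Delta(\bar yx)$ whose first factor has $d<0$ is $\bar y\otimes x$. For $x\bar y$ it is $\chi(x,\bar y)\,\bar y\otimes x$. Hence $x\bar y-\chi(x,\bar y)\bar yx\in\mathcal B$. This settles the third case, and $\omega$ gives the fourth.

If $\deg w+\deg v=0$, these formulas read $[w,v]=\langle w,v\rangle(K_{-w}-K_w)$. The pairing so defined is perfect by Lemma 1.

Now suppose $\gamma=\deg w+\deg v>0$, so that $[w,v]=b^+K_{-w}$ with $b\in\mathcal B_\gamma$. By (3.2),
$$a[w,v]=[a_{(3)}\cdot w,\ a_{(1)}\cdot v]\,a_{(2)}.$$
Take $a=y^-$ with $y\in\mathcal B'_\gamma$, and project $\mathcal B^+\otimes\mathbb K[\Gamma]\otimes\mathcal B'^-$ onto $\mathbb K[\Gamma]$. The right side gives
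$$\langle y_1^-K_{-y_2}\cdot w,\ y_2^-\cdot v\rangle\,(K_{-w+y_1-y_2}-K_{w-\gamma}).$$
The left side lies in $C^{-1}\mathbb K[Q]$, and by (2.4) its coefficient of $K_{\gamma-w}$ is $\langle b,y\rangle$.

Comparing coefficients of $K_{\gamma-w}$ gives $\langle b,y\rangle=\langle y^-\cdot w,v\rangle$, which is (3.3). Comparing coefficients of $K_{w-\gamma}$ gives the invariance of the pairing under $\mathcal B'^-$. Applying $\omega$ proves the remaining assertions. ∎

By duality of $\mathcal B$ and $\mathcal B'$, the formula
$$w\mapsto\sum_sb^{s-}\cdot w\otimes b_s^+\bar K_{-w}\tag{3.4}$$
defines a topological coaction. Its matrix coefficients are the elements $\ell^+(w,v)\bar K_{-w}$.

**Proposition 3.** *The algebra $\mathcal A^\pm$ is generated by $W^\pm$, and the $H$-module $W^\pm$ is generated by $W_0^\pm$. The algebra $\mathcal B^+$ is generated by the $e_i$ and the $\ell^+(w,v)$. Likewise, $\mathcal B'^-$ is generated by the $f_i$ and the $\ell^-(w,v)$.*

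*Proof.* Let $\mathcal B_1^+$ and $\mathcal B_1'^-$ be the subalgebras so generated. They are closed under the coproduct by (3.4) and its image under $\omega$. Hence $H_1=\mathcal B_1^+\mathbb K[\Gamma]\mathcal B_1'^-$ is a Hopf subalgebra of $H$.

Let $\mathcal A_1^\pm$ be generated by $H\cdot W_0^\pm$. By (3.2) and (3.3), $\mathcal A_1^-H_1\mathcal A_1^+$ is a subalgebra. It contains $K_\gamma,e_i,f_i,h_{i,\pm1}$, so it equals $U$. Proposition 1 now gives $\mathcal A_1^\pm=\mathcal A^\pm$ and $H_1=H$. ∎

### 3.3. The quantum shuffle product

We let $H$ act on tensor powers of $W$ through the opposite coproduct. The universal $R$-matrix of $H$ gives the braiding
$$\mathsf c(w\otimes w')=\sum_sb_s^+\bar K_{-w}\cdot w'\otimes b^{s-}\cdot w.\tag{3.5}$$
It commutes with $H$ and satisfies the braid relation. Let $\Omega_k=\sum_{\pi\in\mathfrak S_k}\mathsf c_\pi$, where $\mathsf c_\pi$ is defined by a reduced word. These sums are finite in each $k$-tuple of weights. The Nichols algebra of $W$ is $\bigoplus_kW^{\otimes k}/\ker\Omega_k$. Equivalently, it is the subalgebra generated by $W$ in the quantum shuffle algebra [R].

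**Proposition 4.** *The kernel of the multiplication map $W^{\otimes k}\to\mathcal A^+$ is $\ker\Omega_k$.*

*Proof.* Put $H^\circ=\mathcal B^+\mathbb K[Q]\mathcal B'^-$ and $\mathcal P^\circ=\mathcal A^+H^\circ$, so that $\mathcal P=\mathcal P^\circ[C^{\pm1}]$. For $u\in\mathcal A^+$ and $v\in W^-$, we have $[u,v]\in C^{-1}\mathcal P^\circ+C\mathcal P^\circ$. Let $\partial_vu$ be the coefficient of $C^{-1}$.

For $u\in W^{\otimes k}$ and a homogeneous basis $\{w_j\}$ of $W$, write
$$(1+\mathsf c_{k-1}+\dots+\mathsf c_{k-1}\cdots\mathsf c_1)\,u=\sum_ju_j\otimes w_j.$$
Then $\Omega_ku=\sum_j\Omega_{k-1}u_j\otimes w_j$. By (3.2)–(3.4),
$$\partial_vu=\sum_ju_j\,\ell^+(w_j,v)\bar K_{-w_j}.$$
Applying the counit of $H^\circ$, we see that all $\partial_vu$ vanish if and only if all $u_j$ vanish in $\mathcal A^+$. By induction on $k$, it remains to prove the following claim.

*If $u\in\mathcal A^+$ is homogeneous, $d(u)>0$, and all $\partial_vu$ vanish, then $u=0$.*

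Consider the right $U$-module $M=U/W^-U\cong\mathcal P$ and its subspace $M^\circ=\mathcal P^\circ[C]$. Let $t\in\mathcal A^-$ have $d(t)=-r<0$. By Proposition 3, $C^rt$ preserves $M^\circ$, and the hypothesis gives
$$u\,C^rt\in CM^\circ.\tag{3.6}$$
Put $\hat x=x^+C^{-d(x)}$ for $x\in N$. By Lemma 1:

- every $\hat x$ preserves $M^\circ$;
- $C^{2d(y)}y^-$ preserves $M^\circ$ for $y\in N'_>$;
- the image of $y^-$ in $M$ lies in $M^\circ$ for every $y\in N'$.

In this notation, (2.4) reads
$$\langle x_2,y_1\rangle\,\hat x_1\bar K_{x_2}y_2^-=C^{-2d(y_2)}\langle x_1,y_2\rangle\,y_1^-\bar K_{-x_1}\hat x_2.\tag{3.7}$$
Take $x\in N_>$, $\eta\in N'_<$ and $y\in N'_>$ with $d(y)=r>0$. Multiply (3.7) by $C^{2r}$ and apply it to $\eta^-\in M$.

Every term with $y_1$ nontrivial lies in $CM^\circ$. On the left, this holds because the $N'_>$-factors of $y_2$ have $d<r$, by Lemma 1. On the right, it holds because $d(y_2)<r$. Hence
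$$\eta^-\hat x\,C^{2r}y^-\equiv\langle x_1,y\rangle\,\eta^-\bar K_{-y}\hat x_2\pmod{CM^\circ}.\tag{3.8}$$

Suppose $u\neq0$, and write $u=\sum_a\eta_a^-\hat x_a\bar K_{-x_a}$ with a minimal number of homogeneous terms. Choose $a$ with $(|x_a|,d(x_a))$ lexicographically maximal. If $x_a$ is nontrivial, take $y\in N'_>$ of the same degree. Only the $x_b$ of that degree contribute to (3.8). By non-degeneracy, some $y$ contradicts (3.6).

Therefore $u=y^-$ with $y\in N'_<$. Choose $x\in N_<$ with $\langle x,y\rangle\neq0$, and apply (3.7) to $1\in M$. The right side is congruent to $u\hat x$ modulo $CM^\circ$. On the left, the term with $y_2$ trivial is $\langle x,y\rangle\bar K_x$. No other term can cancel it in $M\cong N^+_\geq\otimes\mathbb K[\Gamma]\otimes N'^-_\leq$. This again contradicts (3.6). ∎

The corresponding statement for $\mathcal A^-$ follows by $\omega$. Relations (3.2) and (3.3) suffice to put any product in the order $\mathcal A^-H\mathcal A^+$. By Proposition 1 there are no further relations, and Theorem 1 is proved.

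## 4. The adjoint module of a quantum toroidal superalgebra

In this section we compute the character of $W$ in the toroidal case and prove that $W$ is periodic.

### 4.1. Root data

Let $\mathfrak g$ be as in Section 1.2, with root system $\Phi$ and parity $p$. Let $\widehat\Phi=\Phi+\mathbb Z\delta$ be the set of real affine roots.

The hyperplanes of these roots cut the space $\{\xi\in\operatorname{Hom}(Q,\mathbb R):\xi(\delta)=1\}$ into alcoves. The alcoves correspond to the bases $\Pi=\{\alpha_j\}_{j\in J}$. Crossing the wall of a non-isotropic $\alpha_i$ applies the reflection $s_i$. Crossing the wall of an isotropic $\alpha_i$ applies the odd reflection
$$\tilde\alpha_i=-\alpha_i,\qquad\tilde\alpha_j=\alpha_j+\alpha_i\ \ (j\sim i),\qquad\tilde\alpha_j=\alpha_j\ \text{ otherwise}.$$
Here $j\sim i$ means $j\neq i$ and $(\alpha_i,\alpha_j)\neq0$. See [S, Y] for these facts.

We also use the following properties, which can be read from the lists of roots in [K].

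**(R1)** Let $\alpha\in\Phi$ be isotropic. The only elements of $\Phi\cup\{0\}$ that differ by $2\alpha$ are $\pm\alpha$. If $\beta$ and $\beta+\alpha$ lie in $\Phi$, then $(\alpha,\beta)\neq0$.

**(R2)** Let $\beta$ be a non-isotropic root, and $\alpha$ a root not proportional to it. The integer $\langle\alpha,\beta^\vee\rangle$ lies in $\{0,\pm2\}$ if $\beta$ is odd. It has absolute value at most 2 if $\alpha$ is isotropic.

**(R3)** For $i\neq j$, the sum $\alpha_i+\alpha_j$ is a root if and only if $i\sim j$. The Dynkin graph of $\Pi$ is connected. It is not a cycle with $\delta=\sum\alpha_j$, since that occurs only in type A.

Take $\mathbb K=\mathbb C((\hbar))$ and $q^b=e^{\hbar b}$. Put $G_b(x)=(q^b-x)/(1-q^bx)$. The *quantum toroidal algebra* of $\Pi$ is the algebra $U$ for
$$g_{ij}=\begin{cases}-G_{2b}G_{-b}&\text{if $i=j$ and $\alpha_i$ is odd and non-isotropic},\\(-1)^{p(\alpha_i)p(\alpha_j)}G_b&\text{otherwise},\end{cases}\tag{4.1}$$
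where $b=(\alpha_i,\alpha_j)$. In orthosymplectic types these are the data of [NT].

Here $N'=N$, and $\omega$ is an automorphism. We take $P_{ij}=\pm(w-q^bz)$ if $b\neq0$ and $P_{ij}=\pm1$ if $b=0$. The exception is an odd non-isotropic node, where
$$P_{ii}=(w-v^2z)(w-v^{-1}z),\qquad v=q^{(\alpha_i,\alpha_i)}.$$
By (2.2), every element of $\mathcal S$ vanishes when three variables of such a colour equal $x,vx,v^2x$. We call this the *wheel condition*.

**Remark 1.** We have absorbed the Koszul signs into $\chi$. If one adjoins the parity operator $\mathsf p$, then $e_{i,k}$, $\mathsf p^{p(\alpha_i)}f_{i,k}$, $\mathsf p^{p(\gamma)}K_\gamma$ and $h_{i,r}$ generate the superalgebra in its usual form. Since $\delta$ is even, the automorphisms of Section 5 preserve it.

### 4.2. The character

For $\beta\neq0$, put $m_\Pi(\beta)=\dim W_\beta$. By (2.6), $m_\Pi(-\beta)=m_\Pi(\beta)$.

**Lemma 2.** *For $k\geq1$, the number $m_\Pi(k\alpha_i)$ is 1 if $k\alpha_i$ is a root and 0 otherwise. If $\alpha_i$ is non-isotropic, then $m_\Pi$ is $s_i$-invariant.*

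*Proof.* Consider elements of height at least 2. By (2.3), all exponents of an element of $X$ lie in $[1,\nu]$. All exponents of a primitive element of $\mathcal B$ lie in $[1,\nu-1]$.

Clearly $X_{\alpha_i}=\mathbb Ke_{i,1}$. If $\alpha_i$ is even or isotropic and $k\geq2$, then $\nu\leq k-1$, and antisymmetry gives $X_{k\alpha_i}=0$.

Suppose $\alpha_i$ is odd and non-isotropic. Write $V$ and $E_r$ for the Vandermonde and elementary symmetric polynomials in the variables of colour $i$. The bounds give $X_{2\alpha_i}\subset\mathbb KE_2V$. Equality holds because
$$e_{i,1}e_{i,0}+v\,e_{i,0}e_{i,1}=\pm(v^{-1}-v^3)E_2V.$$
The bounds also give $X_{3\alpha_i}\subset\mathbb KE_1E_3V$, so $X_{3\alpha_i}=0$ by the wheel condition.

Now let $\alpha_i$ be any non-isotropic simple root. By (3.1), the action of $e_i$ on $x^+K_{-x}$ corresponds, up to a nonzero scalar, to
$$x\mapsto xe_i-\chi(x,\alpha_i)\,e_ix.\tag{4.2}$$
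We claim that every generator of $\mathcal S$ is killed by a composition of maps $y\mapsto ye_i-\lambda e_iy$ with $\lambda\neq0$.

*Generators of colour $j\neq i$.* Shifting the modes of colour $j$ reduces us to $e_j$. Put $n=1-\langle\alpha_j,\alpha_i^\vee\rangle$. The $n$-th iterate of (4.2) on $e_j$ is a quantum Serre element, so it is primitive in $\mathcal B$ (the computation of [Lu, 1.4.3]).

If $n=1$ or $\alpha_i$ is even, its $n$ variables of colour $i$ have exponents in $[1,n-1]$, so it vanishes. Otherwise $n=3$ by (R2). The bounds then force the form $E_3V(AzE_2+Bz^2E_1)$, where $z$ has colour $j$. The wheel condition gives $A=B=0$.

*Generators of colour $i$.* The element $e_i$ acts on $\mathcal A^+$ as a skew derivation. It is nilpotent on $W_0$ and $W_{\alpha_i}$, since $W_{3\alpha_i}=0$. So it is locally nilpotent on the subalgebra they generate. This proves the claim for $e_{i,k}$ with $k>0$. The reversal gives $k<0$, and $k=0$ is trivial.

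By the claim, each generator $y$ satisfies $ye_i^n\in e_i^{n-n_0}\mathcal S$ for some $n_0$ and all large $n$. Hence, for every $x\in\mathcal S$, we have $xe_i^n\in e_i\mathcal S$ for large $n$. By (2.6) and (4.2), $e_i$ is locally nilpotent on the positive weight spaces of $W$.

The elements $e_i,f_i,K_{\pm\alpha_i}$ satisfy the relations of $U_{q_i}(\mathfrak{sl}_2)$ up to rescaling, where $q_i^2=\chi_{ii}$ is not a root of unity. By (R2), $K_{\alpha_i}$ acts on $W_\beta$ by $\pm q_i^{\langle\beta,\alpha_i^\vee\rangle}$.

For positive $\beta\notin\mathbb Z\alpha_i$, the string $\bigoplus_kW_{\beta+k\alpha_i}$ is therefore integrable, which gives $s_i$-invariance. Finally, if $W_{k\alpha_i}\neq0$ for some $k>3$, there is a highest weight vector of weight $k'\alpha_i$ with $k'\geq k$. Applying $f_i^{k'-3}$ would give a nonzero vector in $W_{3\alpha_i}=0$. ∎

**Lemma 3.** *If $\widetilde\Pi$ is obtained from $\Pi$ by an odd reflection, then $m_{\widetilde\Pi}=m_\Pi$.*

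This is proved in Appendix A.

**Proposition 5.** *For $\beta\notin\mathbb Z\delta$, we have $\dim W_\beta=1$ if $\beta\in\widehat\Phi$, and $W_\beta=0$ otherwise.*

*Proof.* A non-isotropic reflection does not change the data (4.1). By Lemmas 2 and 3, the function $m_\Pi$ is therefore independent of the alcove.

If $W_\beta\neq0$, then $\beta$ is positive or negative for every base. So its hyperplane meets no open alcove and must be a wall. Thus $\beta$ is a multiple of a simple root of some base. The same is true of every real root, and Lemma 2 finishes the proof. ∎

### 4.3. Simplicity

From now on we omit the dot for the action of $H$ on $W$. By (2.5), on $W_\mu$ we have
$$[f_j,e_i]=\delta_{ij}\big(\chi(\alpha_i,\mu)-\chi(\alpha_i,\mu)^{-1}\big).\tag{4.3}$$

**Lemma 4.** (a) *If $\mu$ and $\mu+\alpha_i$ lie in $\widehat\Phi\cup\mathbb Z\delta$, then $e_i:W_\mu\to W_{\mu+\alpha_i}$ and $f_i:W_{\mu+\alpha_i}\to W_\mu$ are nonzero.*

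(b) *For $\mu\in\widehat\Phi$, the scalar by which $e_if_i$ acts on $W_\mu$ depends only on $\mu$ modulo $\delta$.*

*Proof.* (a) Suppose first that both weights are real. If $\alpha_i$ is non-isotropic, the string through $\mu$ is a finite-dimensional $U_{q_i}(\mathfrak{sl}_2)$-module in which only the zero weight can have multiplicity greater than one. It has a single nontrivial summand, and the claim follows. If $\alpha_i$ is isotropic, (R1) gives $W_{\mu-\alpha_i}=0$ and $(\alpha_i,\mu)\neq0$. Then $f_ie_i\neq0$ on $W_\mu$ by (4.3).

For the remaining cases, choose $j\sim i$. The map $e_jf_i=f_ie_j:W_{k\delta+\alpha_i}\to W_{k\delta+\alpha_j}$ is nonzero, because the second expression passes through real weights only. The same holds for $f_je_i$ on $W_{k\delta-\alpha_i}$, and with $i$ and $j$ exchanged.

(b) On at least one side of $\mu$, the $\alpha_i$-string contains no multiple of $\delta$. Starting from that end, (4.3) determines the scalars recursively. ∎

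On $W_{k\delta}$, put $t_i=f_ie_i=e_if_i$. By Lemma 4 it has rank one. Its kernel equals the kernel of $e_i$ and the kernel of $f_i$. Its image is $f_iW_{k\delta+\alpha_i}=e_iW_{k\delta-\alpha_i}$.

**Proposition 6.** *No nonzero vector of $W$ is killed by all the $f_i$, or by all the $e_i$. Moreover, $W=\sum e_iW=\sum f_iW$, and $W$ is a simple graded $U^h$-module.*

*Proof.* Every real root can be raised, and also lowered, by a simple root within $\widehat\Phi\cup\mathbb Z\delta$. So Lemma 4 proves the first two assertions in real weights.

Let $Z$ be the space of vectors killed by all the $f_i$. It lies in $\bigoplus_kW_{k\delta}$, so it is also the space killed by all the $e_i$. We have $Z\cap W_0=0$, because $e_j$ acts on $W_0$ by pairing with $h'_{j,1}$.

We show that $b^+Z\subset Z$ for $b\in\mathcal B$, by induction on $|b|$. Let $w\in Z$ be homogeneous. By (2.4) and induction, $f_ib^+w=[f_i,b^+]w\in Z$ for all $i$.

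- If $b^+w$ has weight in $\mathbb Z\delta$, then each $f_ib^+w$ has real weight and so vanishes. Thus $b^+w\in Z$.
- If $b^+w$ is nonzero of real weight, Lemma 4 gives an $i$ with $f_ib^+w\notin Z$. Indeed, the image of $t_i$ is not killed by $e_j$ for $j\sim i$. This is a contradiction.

The same argument applies to $\mathcal B'^-$, so $Z$ is an $H$-submodule. It is orthogonal to $W^-_0$, which generates $W^-$. Hence $Z=0$. Applying $\omega$ and duality gives $W_{k\delta}=\sum_i\operatorname{im}t_i$.

A nonzero graded submodule can now be moved by the $e_i$ or the $f_i$ until it meets $W_0$. It then contains one $W_{\alpha_i}$, hence all of them by connectedness. So it contains $W_0$, and hence all of $W$. ∎

### 4.4. Periodicity

**Proposition 7.** *There is a $U^h$-linear automorphism $z$ of $W$ of weight $\delta$.*

*Proof.* On $W_{k\delta}$, write $t_i=u_i\otimes\lambda_i$, with $u_i$ a vector and $\lambda_i$ a functional. Put $a_{ij}=\lambda_i(u_j)$. For $i\neq j$, this entry is nonzero exactly when $i\sim j$. By Proposition 6, $W_{k\delta}\cong\mathbb K^J/\ker a$. So the operators $t_i$ are determined up to isomorphism by the matrix $a$, taken up to diagonal conjugation.

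This conjugacy class is determined by the traces
$$\operatorname{tr}(t_{i_1}\cdots t_{i_n})=a_{i_1i_2}\cdots a_{i_ni_1}$$
attached to vertices, edges and chordless cycles. Indeed, chordless cycles generate the first homology of a graph. In each case the indices are distinct, and $\beta=\sum\alpha_{i_s}\notin\mathbb Z\delta$ by (R3). Using (4.3) and cyclicity,
$$\begin{aligned}\operatorname{tr}_{W_{k\delta}}(t_{i_1}\cdots t_{i_n})&=\operatorname{tr}_{W_{k\delta}}(f_{i_1}\cdots f_{i_n}e_{i_1}\cdots e_{i_n})\\&=\operatorname{tr}_{W_{k\delta+\beta}}(e_{i_1}f_{i_1}\cdots e_{i_n}f_{i_n}).\end{aligned}$$
This is independent of $k$ by Lemma 4(b). So there is an isomorphism $W_0\to W_\delta$ commuting with all $t_i$.

On $W_{k\delta}$ we have $f_ie_j=\delta_{ij}t_i$. By (4.3), every weight zero monomial in the generators of $U^h$ therefore acts there as a polynomial in the $t_i$ that does not depend on $k$. Hence $W_0\cong W_\delta$ as modules over the weight zero part of $U^h$. A simple graded module is determined by one nonzero graded piece with this action, so the isomorphism extends to $W$. ∎

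**Lemma 5.** *A homogeneous operator $T$ on $W$ that commutes with all the $f_i$, or with all the $e_i$, is a scalar multiple of a power of $z$.*

*Proof.* We treat the $f_i$; the other case is the same. If $TW_0=0$, then $T$ kills all negative weight spaces. Every $Tw$ is then killed by all sufficiently long words in the $f_i$, so $T=0$ by Proposition 6.

Suppose that $T$ has weight $\gamma\notin\mathbb Z\delta$ and $TW_0\neq0$. Then $TW_0=W_\gamma$ is a line, on which some $f_i$ is injective. Hence $T$ and $t_i$ have the same kernel on $W_0$.

The kernels of the $t_j$ on $W_0$ are distinct. Indeed, $c_{lj}(1)=2\hbar(\alpha_l,\alpha_j)+O(\hbar^3)$, and no two simple roots are proportional modulo $\delta$. For $j\neq i$, the map $Tf_j=f_jT$ kills both $\ker t_i$ and $\ker t_j$. Therefore $TW_{-\alpha_j}=0$. By Lemma 4,
$$f_jf_i^nW_\gamma\subset TW_{-\alpha_j-n\alpha_i}=Tf_i^nW_{-\alpha_j}=0.$$
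The last nonzero space $f_i^nW_\gamma$ is then killed by all the $f_j$, contrary to Proposition 6.

If $\gamma\in\mathbb Z\delta$, we may assume $\gamma=0$. Then $T$ acts on each $W_{-\alpha_j}$ by a scalar. These scalars have a common value $\kappa$, by Lemma 4 and connectedness. The space $(T-\kappa)W_0$ is killed by all the $f_j$, so it is zero. Hence $T=\kappa$. ∎

The algebra $H$ is in general larger than $U^h$, so one more step is needed.

**Proposition 8.** *The operator $z$ commutes with $H$.*

*Proof.* Suppose $\beta$ is a minimal weight for which $\mathcal B^+_\beta$ does not commute with $z$. For $b\in\mathcal B_\beta$, the operator $[z,b^+]$ commutes with all $f_i$, by minimality. By Lemma 5, $\beta=r\delta$ and
$$[z,b^+]=\varphi(b)\,z^{r+1}$$
for a nonzero functional $\varphi$. This functional vanishes on products of elements of smaller weight. So $\varphi=\langle-,y\rangle$ for a primitive element $y\in\mathcal B'_{r\delta}$.

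By (2.4), $y^-$ commutes with the $e_i$. It therefore acts as $\kappa z^{-r}$ for some scalar $\kappa$. If $\kappa=0$, then $y$ is orthogonal to all $\ell^+(w,v)$. It is also orthogonal to the $e_i$ and to all products, so $y=0$ by Proposition 3. Hence $\kappa\neq0$.

Again by (2.4), $[y^-,b^+]=\langle b,y\rangle(K_{r\delta}-K_{-r\delta})$, which acts on $W$ by zero. Thus
$$0=[z^r,b^+]=r\,\varphi(b)\,z^{2r},$$
a contradiction. The argument for $\mathcal B'^-$ is symmetric. ∎

## 5. The Miki automorphism and the matrix shuffle algebra

In this section we prove Theorems 2 and 3. We use the base $J=I\sqcup\{0\}$ of Section 1.2.

### 5.1. The two generators

Define $\sigma$ by $e_{0,k}\mapsto e_{0,k-1}$, $f_{0,k}\mapsto f_{0,k+1}$ and $K_{\alpha_0}\mapsto K_{\alpha_0}C^{-1}$, fixing the other generators. This shift preserves $\underline\Delta$, $\chi$ and the pairing. So it is an automorphism of $U$, and it fixes $U^v$.

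Let $z'$ be the inverse transpose of $z$. It is an $H$-linear automorphism of $W^-$ of weight $-\delta$. Define
$$\tau|_{H^\circ}=\operatorname{id},\qquad\tau(C)=CK_\delta,\qquad\tau(w)=zw,\qquad\tau(v)=z'v.$$
The element $K_\delta$ is central and acts trivially on $W^\pm$. By Proposition 8, $\tau$ respects (3.2) and commutes with the braidings, so it respects the Nichols relations.

Moreover, $\ell^\pm(zw,z'v)=\ell^\pm(w,v)$, while $\tau(K_{-w})=K_{-zw}$ and $\tau(K_{-v})=K_{-z'v}$. So $\tau$ respects (3.3). By Theorem 1 it is an endomorphism of $U$, whose inverse is given by $z^{-1}$. It fixes $U^h$.

### 5.2. Proof of Theorem 2

Let $\bar U$ be generated by $e_i,f_i,K_{\pm\alpha_i}$ for $i\in I$. By Lemma 4, each $W_\mu$ with $\mu\in\Phi$ generates the $\bar U$-module
$$\bigoplus_{\beta\in\Phi}W_\beta\ \oplus\ \operatorname{span}\{h_{i,1}C^{-1}:i\in I\}.$$
This module is also generated by its weight zero part, so it lies in $U^v$. The same holds for $W^-$. Hence $U^v$ is generated by $\bar U$, $C^{\pm1}$, $W^+_\mu$ and $W^-_{\mu'}$, for any $\mu,\mu'\in\Phi$.

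Both automorphisms fix $\bar U$. From the definitions,
$$\sigma\tau(W^+_{-\theta})=\sigma(W^+_{\alpha_0})=\mathbb K\,e_0K_{-\alpha_0},\qquad\sigma\tau(W^-_\theta)=\mathbb K\,f_0K_{\alpha_0},\qquad\sigma\tau(C)=K_\delta.$$
Therefore $\sigma\tau(U^v)=U^h$. Next, $\sigma(e_0)=e_{0,-1}$ spans $W^-_{\alpha_0}$ and $\sigma(f_0)=f_{0,1}$ spans $W^+_{-\alpha_0}$. Hence
$$\tau\sigma(\mathbb Ke_0)=W^-_{-\theta},\qquad\tau\sigma(\mathbb Kf_0)=W^+_\theta,\qquad\tau\sigma(K_\delta)=C^{-1}.$$
Therefore $\tau\sigma(U^h)=U^v$.

It follows that $\sigma\tau\sigma$ and $\tau\sigma\tau$ both restrict to $\sigma\tau$ on $U^v$, and both restrict to $\tau\sigma$ on $U^h$. These two subalgebras generate $U$, so all assertions follow. ∎

### 5.3. Proof of Theorem 3

(a) Put $\mathbb W=\bigoplus_{\mu\in\Phi\cup\{0\}}W_\mu$ and apply Propositions 5, 7 and 8. The dimension of $W_0$ is the rank of $c(1)$. The $I\times I$ block of this matrix is non-degenerate, because its leading term in $\hbar$ is.

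(b) By Proposition 8, the braiding (3.5) has the form $\check R(z_1/z_2)s_1$, with $\check R$ an invertible power series.

We claim that every $T\in\operatorname{End}(\mathbb W^{\otimes2})((z_1/z_2))$ commuting with $U^h$ is a scalar series. Write $T=\sum_\gamma T_\gamma$, where $T_\gamma$ has weights $(\gamma,-\gamma)$ in the two factors. Take a nonzero term with $\gamma$ of minimal height. The generators act as
$$f_i\otimes1+K_{-\alpha_i}\otimes f_i,\qquad1\otimes e_i+e_i\otimes K_{\alpha_i}.$$
So $T_\gamma$ commutes with all $f_i\otimes1$ and all $1\otimes e_i$. By Lemma 5, it is a multiple of a power of $z_1/z_2$. Subtracting it and iterating proves the claim.

The intertwining equations are linear over $\mathbb K(x)$. By the claim, their solution space is one-dimensional. Hence $\check R$ is a scalar series times a rational matrix.

The $h_{i,1}$ commute, so Proposition 4 gives $\mathsf c=-1$ on $\bigwedge^2W_0\neq0$. This determines the scalar series and shows that it is rational. The operator $\check R(x)\check R(x^{-1})$ is a scalar by the claim, and it equals 1 on $\bigwedge^2W_0$. This proves unitarity. The Yang–Baxter equation is the braid relation for $\mathsf c$.

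(c) For $u\in W^{\otimes k}$, the series $\Omega_ku$ is the expansion of $\sum_{\pi\in\mathfrak S_k}\pi(u)$ in $|z_1|\ll\dots\ll|z_k|$. Proposition 4 therefore identifies $\mathcal A^+$ with the matrix shuffle algebra. Finally, $\mathcal A^-=\omega(\mathcal A^+)$.

(d) Since $\tau(H)=H$, it suffices to show that $\sigma\tau(L)=H$.

Choose $i\sim0$. Then $\tau(h_{i,1})=x^+$ with $x\in X_\delta$. The root $\alpha_0$ occurs once in $\delta$. So $b=\sigma(x)$ lies in $\mathcal B$, and every nontrivial first component of its coproduct in $\mathcal B$ involves $\alpha_0$.

Let $v\in W^-_{k\delta-\theta}$. A first component of weight strictly between $0$ and $\delta$ kills $v$, because $-\theta$ is the lowest root. By (3.2),
$$[b^+,v]=b^+\cdot v\in W^-_{(k+1)\delta-\theta}.$$
By induction, $\sigma\tau(e_{0,k})\in W^-$ for $k\geq0$. Also $\sigma\tau(f_0)\in W^+$. Equations (2.5) and (3.3) now give $\sigma\tau(h_{0,r})\in H$ for $r>0$. The case $r<0$ is symmetric. Thus $\sigma\tau(L)\subset H$.

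The decomposition $U=N^+\mathbb K[\Gamma]N'^-$ gives $U=L+Le_0U+Uf_0L$. Applying $\sigma\tau$, we obtain
$$U=\sigma\tau(L)+W^-U+UW^+.$$
But $U=H\oplus(W^-U+UW^+)$ by Theorem 1. Hence $\sigma\tau(L)=H$. ∎

## Appendix A. A duality for odd reflections

In this appendix we prove Lemma 3. The idea is a particle–hole duality in the variables of an isotropic colour $i$, like the fermionic duality of Bethe equations. Tildes refer to the reflected base. For $j\sim i$, put $b_j=(\alpha_i,\alpha_j)$ and $t_j=q^{b_j}$.

**Step 1: the shuffle data.** Rescaling a polynomial $P_{jk}$ with $j\neq k$ multiplies each word in (2.2) by a nonzero scalar. It does not change $\mathcal S$, $X$, or products of graded subspaces. We claim that, up to such rescalings, we may take
$$P_{ji}(z,x)=x-t_jz,\qquad P_{ij}(x,z)=t_jx-z,$$
$$\tilde P_{ji}(z,x)=t_jx-z,\qquad\tilde P_{ij}(x,z)=t_jz-x,$$
$$\tilde P_{jk}(z,w)=P_{jk}(z,w)\,(t_jt_kz-w)\tag{A.1}$$
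for $j,k\sim i$. All other polynomials are unchanged, and those involving $i$ equal 1.

Only (A.1) needs checking. For $j\neq k$, it says that $\tilde g_{jk}=\pm g_{jk}G_{b_j+b_k}$. This holds if either $(\alpha_j,\alpha_k)$ or $(\tilde\alpha_j,\tilde\alpha_k)$ vanishes, since $G_0=G_bG_{-b}=1$. If neither vanished, then $\alpha_j+\alpha_k$ and $\alpha_j+\alpha_k+2\alpha_i$ would both be roots. By (R1) we would have $\alpha_i+\alpha_j+\alpha_k=\delta$, contrary to (R3).

For $j=k$, it says that $\tilde g_{jj}=-g_{jj}G_{2b}$, where $b=b_j$. By (R2) there are four cases, and each agrees with (4.1):

| $\alpha_j$ | $(\alpha_j,\alpha_j)$ | $g_{jj}$ | $(\tilde\alpha_j,\tilde\alpha_j)$ | $\tilde g_{jj}$ |
|---|---|---|---|---|
| odd | $0$ | $-1$ | $2b$ | $G_{2b}$ |
| even | $-2b$ | $G_{-2b}$ | $0$ | $-1$ |
| even | $-b$ | $G_{-b}$ | $b$ | $-G_{2b}G_{-b}$ |
| odd | $-b$ | $-G_{-2b}G_b$ | $b$ | $G_b$ |

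**Step 2: two subalgebras.** For $j\sim i$, let $e^\sharp_{j,k}$ and $e^\flat_{j,k}$ be the linear combinations of $e_{j,k}e_i$ and $e_ie_{j,k}$ whose polynomials are $z^kx$ and $(t_j^2-1)z^{k+1}$. Let $\mathcal T^\sharp$ be generated by all $e_{j,k}$ with $j\neq i$ together with the $e^\sharp_{j,k}$. Define $\mathcal T^\flat$ in the same way using the $e^\flat_{j,k}$.

Fix an ordering of the letters of colours other than $i$ in a word. Let $z_1,\dots,z_n$ be the variables of the letters whose colours are adjacent to $i$. Let $F$ be the field of rational functions in all variables not of colour $i$. We view antisymmetric polynomials in the variables of colour $i$ as elements of $\bigwedge F[x^{\pm1}]$.

A letter $e_{i,k}$ between $z_a$ and $z_{a+1}$ contributes the factor $x^kr_a$ to the exterior product. A letter $e^\sharp$ at $z_a$ contributes $p_a$. Here
$$r_a=\prod_{b\leq a}(x-t_bz_b)\prod_{b>a}(t_bx-z_b),\qquad p_a=x\prod_{b<a}(x-t_bz_b)\prod_{b>a}(t_bx-z_b),$$
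and $t_b$ is the parameter of the colour of $z_b$.

Any two of $r_{a-1},r_a,p_a,z_ap_a/x$ span the same plane over $\mathbb K$. It follows inductively that the elements
$$x^kr_0\ \ (k\leq0),\qquad p_1,\dots,p_n,\qquad x^kr_n\ \ (k>0)\tag{A.2}$$
span all the $x^kr_a$ over $\mathbb K[z_1^{\pm1},\dots,z_n^{\pm1}]$. The same holds with $p_a/x$ in place of $p_a$. Therefore
$$\mathcal S=\mathcal S_{i,\leq0}\,\mathcal T^\sharp\,\mathcal S_{i,>0}=\mathcal S_{i,\leq0}\,\mathcal T^\flat\,\mathcal S_{i,>0},\tag{A.3}$$
where the outer factors are generated by the indicated modes $e_{i,k}$.

We also have
$$p_1\wedge\dots\wedge p_n=\prod_{a<b}(t_at_bz_a-z_b)\cdot x\wedge x^2\wedge\dots\wedge x^n.\tag{A.4}$$
Indeed, if $z_b=t_at_bz_a$ with $a<b$, then all the $p_c$ vanish at $x=t_az_a$. Comparing degrees and the coefficient of $z_2z_3^2\cdots z_n^{n-1}$ gives the formula.

The three groups in (A.2) give a direct sum decomposition of $F[x^{\pm1}]$ that does not depend on the ordering. Projection onto the middle summand induces a map from $\mathcal S$ onto $\mathcal T^\sharp$. Hence $\mathcal T^\sharp$ consists exactly of the elements of $\mathcal S$ whose exponents in colour $i$ lie in $[1,n]$. By (2.3), these are the elements $u$ with
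$$\langle u,e'_{i,k}\mathcal S'\rangle=0\ \ (k\leq0),\qquad\langle u,\mathcal S'e'_{i,k}\rangle=0\ \ (k>0).\tag{A.5}$$

Consider the extreme part $u_1\otimes u_2\in N_\leq\otimes N_>$ of such a $u$. The factor $u_1$ inherits the first condition in (A.5), and satisfies the second because it lies in $N_\leq$. Symmetrically, $u_2$ satisfies both. So the procedure of Lemma 1 stays inside $\mathcal T^\sharp$.

Write $\mathsf m(A,\beta)=\dim(A/A_{[\leq0]}A)_{\beta+\mathbf d}$. The preceding paragraph, (2.6) and (A.3) give
$$\mathsf m(\mathcal T^\sharp,\beta)\ \leq\ \dim X_\beta\ \leq\ \mathsf m(\mathcal T^\flat,\beta)\qquad(\beta\notin\mathbb Z\alpha_i).\tag{A.6}$$

**Step 3: the duality.** We claim that
$$e_{j,k}\mapsto e^\sharp_{j,k},\qquad e^\flat_{j,k}\mapsto e_{j,k}\qquad(j\sim i),$$
with the other generators fixed, defines a $\Gamma$-graded isomorphism $\widetilde{\mathcal T}^\flat\to\mathcal T^\sharp$.

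In $\widetilde{\mathcal T}^\flat$, a letter $e^\flat$ at $z_a$ contributes
$$\tilde p_a=(t_a^2-1)z_a\prod_{b<a}(t_bx-z_b)\prod_{b>a}(t_bz_b-x).$$
Pair the span of $x,\dots,x^n$ with the span of $1,\dots,x^{n-1}$ by
$$(p,\tilde p)=\sum_b\operatorname*{Res}_{x=t_bz_b}\frac{p(x)\,\tilde p(x)\,dx}{x\prod_c(x-t_cz_c)(t_cx-z_c)}.$$
This pairing does not depend on the ordering of the variables.

Take $p=p_a$ and $\tilde p=\tilde p_{a'}$. If $a>a'$, the indicated poles are absent. If $a<a'$, they are the only poles and the integrand is $O(x^{-2})$ at infinity, so the sum is zero. If $a=a'$, there is a single residue. We find
$$(p_a,\tilde p_{a'})=(-1)^{n-a}\delta_{aa'}.$$

Let $\star$ send $\tilde p_{a_1}\wedge\dots\wedge\tilde p_{a_l}$ to the result of contracting $x\wedge\dots\wedge x^n$ from the right with $\tilde p_{a_1},\dots,\tilde p_{a_l}$ in turn. This is an $F$-linear isomorphism of exterior algebras, independent of the ordering. By (A.4), for every subset $A\subset\{1,\dots,n\}$,
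$$\prod_{a<b}(t_at_bz_a-z_b)\cdot\star\Big(\bigwedge_{a\in A}\tilde p_a\Big)=\bigwedge_{a\notin A}p_a.$$
The product on the left is exactly the extra factor in (A.1). Thus $\star$ takes the polynomial of each word in $\widetilde{\mathcal T}^\flat$ to the polynomial of the corresponding word in $\mathcal T^\sharp$. This proves the claim.

For $\beta\notin\mathbb Z\alpha_i$, the inequalities (A.6) now give
$$\dim\tilde X_\beta\leq\mathsf m(\widetilde{\mathcal T}^\flat,\beta)=\mathsf m(\mathcal T^\sharp,\beta)\leq\dim X_\beta.$$
Odd reflection is an involution, so equality holds. The multiples of $\alpha_i$ are covered by Lemma 2. This proves Lemma 3. ∎

## References

[BM] L. Bezerra, E. Mukhin, *Braid actions on quantum toroidal superalgebras*, arXiv:1912.08729.

[BS] I. Burban, O. Schiffmann, *On the Hall algebra of an elliptic curve, I*, Duke Math. J. 161 (2012).

[DM] K. Dahiya, E. Mukhin, *Intertwiners of representations of exceptional type quantum affine superalgebras*, arXiv:2607.24379.

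[E] B. Enriquez, *On correlation functions of Drinfeld currents and shuffle algebras*, Transform. Groups 5 (2000).

[FO] B. Feigin, A. Odesskii, *Quantized moduli spaces of the bundles on the elliptic curve and their applications*, in Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer (2001).

[GN] A. Garbali, A. Neguț, *Shuffle algebras, lattice paths and quantum toroidal $\mathfrak{gl}_{n|m}$*, arXiv preprint (2025).

[K] V. Kac, *Lie superalgebras*, Adv. Math. 26 (1977).

[L] D. Laurie, *Tensor products, $q$-characters and $R$-matrices for quantum toroidal algebras*, arXiv:2503.08839.

[Lu] G. Lusztig, *Introduction to quantum groups*, Birkhäuser (1993).

[Ma] S. Majid, *Double-bosonisation and the construction of $U_q(\mathfrak g)$*, arXiv:q-alg/9511001.

[Mi] K. Miki, *Toroidal braid group action and an automorphism of toroidal algebra $U_q(\mathfrak{sl}_{n+1,\mathrm{tor}})$ $(n\geq2)$*, Lett. Math. Phys. 47 (1999).

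[N1] A. Neguț, *A tale of two shuffle algebras*, arXiv:1908.08395.

[N2] A. Neguț, *Quantum loop groups for arbitrary quivers*, arXiv:2209.09089.

[N3] A. Neguț, *A new new coproduct on quantum loop algebras*, arXiv:2602.01130.

[NT] A. Neguț, A. Tsymbaliuk, *Scary wheels (and super shrubs)*, arXiv:2609.00726.

[R] M. Rosso, *Quantum groups and quantum shuffles*, Invent. Math. 133 (1998).

[S] V. Serganova, *Kac–Moody superalgebras and integrability*, Progr. Math. 288 (2011).

[Y] H. Yamane, *On defining relations of affine Lie superalgebras and affine quantized universal enveloping superalgebras*, Publ. RIMS 35 (1999).
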